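\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\rKh}{\smash{\overline{\Kh}}}

\title{A bound on the rank of Khovanov homology in terms of its 2-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng recently proved Shumakovitch's conjecture that the Khovanov homology of a nontrivial knot has a $\Z/2$ summand. We show that a knot with crossing number $c$ whose Khovanov homology has rank $r$ has at least $(r-2)/(c+4)^3$ such summands. In particular, whenever the rank is exponentially large in the crossing number, so is the $2$-torsion. The main ingredient is a new operator on the rational Khovanov complex, which leads to an approximate hard Lefschetz theorem.
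\end{abstract}

\vspace{15pt}

Shumakovitch's conjecture \cite[Conjecture 1]{Shu14} predicts that the unknot is the only knot whose Khovanov homology is free of $2$-torsion. It was checked for alternating knots \cite{Shu14}, for knots of unknotting number one \cite{GW}, and for semi-adequate knots \cite{ChengA}, and it has now been proved for all knots by Cheng \cite{ChengB}. Cheng's theorem produces a single $\Z/2$ summand, but examples have many. For an alternating knot whose reduced Khovanov homology has rank $2m+1$, there are exactly $m$ \cite{Shu18}. The purpose of this note is to show that every knot has this much torsion, up to a polynomial factor.

Let $\Kh(K)$ be the integral Khovanov homology of a knot $K$, and let $\rKh(K)$ be its reduced version, normalized to lie in even quantum degrees. Write $\Kh(K)$ as a sum of cyclic groups of infinite or prime power order. Let $t_2(K)$ be the number of summands of order $2$, and let $t(K)$ be the number of even order. Let $n(K)$ be half the difference between the largest and smallest quantum degrees in which $\rKh(K;\F_2)$ is nonzero.

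\begin{thm}\label{thm:main}
Let $K$ be any knot, and let $n=n(K)$. Then
\[
\rank \rKh(K)\;\leq\; 1+\tfrac12\,n(n+4)(n+6)\cdot t_2(K).
\]
\end{thm}

\begin{cor}\label{cor:main}
If $K$ has crossing number $c$, then
\[
\rank\Kh(K)-2\leq (c+4)^3\,t_2(K)\qquad\text{and}\qquad 2\,t(K)\leq \dim\Kh(K;\F_2)-2\leq (c+4)^3\,t(K).
\]
Moreover, the absolute values of the coefficients of the Jones polynomial of $K$ sum to at most $1+\frac12(c+4)^3t_2(K)$, and the same holds for the Alexander polynomial.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
If the two extreme resolutions of a $c$-crossing diagram have $k_0$ and $k_1$ circles, then $k_0+k_1\leq c+2$. The quantum degrees of the reduced complex lie in an interval of length $c+k_0+k_1-2$, so $n\leq c$. The displayed inequalities now follow from Theorem~\ref{thm:main}, because $n(n+4)(n+6)+2\leq(n+4)^3$ and
\[
2\leq\rank\Kh(K)\leq2\rank\rKh(K),\qquad \dim\Kh(K;\F_2)=\rank\Kh(K)+2\,t(K).
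\]
The rank of $\rKh(K)$ bounds the coefficient sum of the Jones polynomial, which is its graded Euler characteristic. It bounds that of the Alexander polynomial by \cite{KM}.
\end{proof}

Thus the $2$-torsion alone determines the dimension of $\Kh(K;\F_2)$ up to a polynomial factor. As an example, the $(2,1)$-cable of a connected sum of $k$ figure-eight knots has determinant $1$, yet its Alexander polynomial shows that it has at least $2(5^k-1)/(16k+5)^3$ summands $\Z/2$. The case $t_2(K)=0$ of Theorem~\ref{thm:main}, together with unknot detection \cite{KM}, recovers Cheng's theorem. We do not know whether the cubic factor can be replaced by a constant. We also do not settle Shumakovitch's conjecture for links, or the related question \cite[Question 9.4]{KWZ} about rational Bar-Natan homology.

Cheng showed that if $t_2(K)=0$, then $\rKh(K;\F_2)$ vanishes in quantum degrees congruent to $2$ modulo $4$, and then used knot Floer homology to see that $K$ is trivial. We use his conjugation formula to bound the homology in these degrees in terms of $t_2(K)$ (Lemma~\ref{lem:mod2}). The main work is to show that, over $\Q$, the homology in these degrees controls all of the rest (Proposition~\ref{prop:rational}). This needs no Floer homology, and rests on the following identity.

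Fix a diagram of $K$ with a basepoint. Let $\mathcal C$ be Lee's complex \cite{Lee}, defined using $\Q[X]$ as a Frobenius algebra over $\Q[X^2]$. The action at the basepoint makes it a complex of free $\Q[X]$-modules, and $C=\mathcal C/X^2\mathcal C$ is the rational Khovanov complex. We write $q$ for the operator that multiplies a homogeneous element by its quantum degree. Bidegrees are listed with the homological degree first.

\begin{thm}\label{thm:commutator}
There are a $\Q[X]$-linear chain map $e\colon\mathcal C\to\mathcal C$ of bidegree $(-2,-4)$ and a chain map $L\colon C\to C$ of bidegree $(2,2)$ such that $Le-eL$ is chain homotopic to $4X(q-1)$ on $C$.
\end{thm}

The map $e$ is assembled from the dot-sliding homotopies of Hedden--Ni \cite{HN}. An operator of this kind on Khovanov homology is due to Sano (see \cite{Sano}), following Gorsky--Hogancamp--Mellit, who proved hard Lefschetz for its analogue on HOMFLY-PT homology \cite{GHM}. To our knowledge, $L$ and the identity are new. The formula for $L$ is modeled on the Batalin--Vilkovisky structure of a two-dimensional field theory \cite{Getzler}, and its bidegree is that of Szab\'o's second differential in characteristic two \cite{Szabo}. We will not need either map to be a knot invariant.

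We begin with the construction of $L$. Let $A=\Q[X]/X^2$, with multiplication $m$ and comultiplication $\Delta$, and let $\tau$ exchange the factors of $A\otimes A$. Define $\nu,w\colon A\to A$ by $\nu(1)=0$, $\nu(X)=1$ and $w(1)=1$, $w(X)=-X$. With subscripts indicating tensor factors, we have
\begin{equation}\label{eq:A}
\begin{gathered}
{}[\nu,X]=w,\qquad Xw=X=-wX,\qquad mw_1\Delta=mw_2\Delta=0,\\
wm=m(w_1+w_2-1),\qquad \Delta w=(w_1+w_2+1)\Delta,\qquad \Delta wm=X_1w_2+X_2w_1.
\end{gathered}
\end{equation}

Orient the diagram and number its crossings $1,\ldots,N$. We may assume that $N\geq1$. Choose a checkerboard coloring, and \emph{direct} each edge so that the black region is on its left. At each crossing, two opposite half-edges are directed inward and the other two outward, so the circles of every resolution are directed. Mark two points on each edge, one close to each end. We take the basepoint to be one of these, and choose the coloring so that direction and orientation agree there.

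For $\sigma\in\{0,1\}^N$, let $A_\sigma$ be the tensor product of one copy of $A$ for each circle in the resolution $\sigma$, and let $M=\bigoplus_\sigma A_\sigma$. For a crossing $i$, let $S_i\colon M\to M$ be the saddle map that changes the smoothing at $i$. It acts in both directions and carries no signs. For a marked point $p$, let $X_p,\nu_p,w_p$ act on the circle through $p$, and put $S_p=X_p$. Crossings and marked points are both called \emph{sites}. The operators $S_x$ of all sites commute. If $a$ and $b$ are marked points next to $i$ on opposite half-edges, then
\begin{equation}\label{eq:saddle}
S_i^2=X_a+X_b,\qquad X_aS_i=X_bS_i.
\end{equation}

In a resolution, a crossing has two \emph{feet}, the midpoints of its two smoothing arcs. A marked point is its own single foot. A circle \emph{meets} a site if it contains one of its feet. Order the edges of the diagram, and cut each circle at the midpoint of its first edge. The direction then orders the points of the circle linearly. If a circle $Z$ meets distinct sites $x$ and $y$, score each pair consisting of a foot of $x$ and a foot of $y$ on $Z$ by $+1$ if the foot of $x$ comes first, and by $-1$ otherwise. Let $s_Z(x,y)$ be the average score. If $Z$ misses $x$ or $y$, put $s_Z(x,y)=0$. We omit $Z$ when one site is a marked point and $Z$ is the circle through it. Define an operator preserving each $A_\sigma$ by
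\[
T(x,y)=\sum_Z s_Z(x,y)\,\nu_Z.
\]

Suppose that two different circles of $\sigma$ both meet the crossings $i$ and $j$. Each of them contains one directed path from $i$ to $j$. After changing both smoothings, there are again two circles meeting $i$ and $j$, and again each contains one of these paths. Let $\varphi_{ij}$ be the isomorphism between the two state spaces that matches circles sharing such a path and fixes the remaining circles. On all other $A_\sigma$, let $\varphi_{ij}=0$. Put $\kappa(i,j)=\varphi_{ji}-\varphi_{ij}$, and put $\kappa(x,y)=0$ if $x$ or $y$ is a marked point. Where it is nonzero, $\kappa$ has the form $\pm(1-\tau)$. Finally, define
\[
\lambda(x,y)=[S_x,[S_y,T(x,y)]]+\kappa(x,y)=-\lambda(y,x).
\]
For a crossing $k$ and a marked point $p$, this says
\begin{equation}\label{eq:dot}
\lambda(k,p)=-[S_k,\,s(k,p)w_p].
\end{equation}

\begin{lem}\label{lem:cocycle}
For distinct sites $x,y,z$, we have $[S_x,\lambda(y,z)]+[S_y,\lambda(z,x)]+[S_z,\lambda(x,y)]=0$.
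\end{lem}
\begin{proof}
If $Z$ meets all three sites, let $o_Z(x,y,z)=s_Z(x,y)+s_Z(y,z)+s_Z(z,x)$. This is the average, over triples of feet on $Z$, of the sign of their cyclic order. Let $O=\sum o_Z(x,y,z)\nu_Z$, summed over such circles. The part of $T(x,y)$ coming from circles that miss $z$ commutes with $S_z$, so the claim is equivalent to
\begin{equation}\label{eq:cocycle}
[S_x,[S_y,[S_z,O]]]+[S_x,\kappa(y,z)]+[S_y,\kappa(z,x)]+[S_z,\kappa(x,y)]=0.
\end{equation}
Fix the smoothings of all crossings other than $x,y,z$. This leaves a plane curve with at most three double points. If one site, say $z$, is alone in its connected component, then $O$, $\kappa(y,z)$ and $\kappa(z,x)$ vanish, and $S_z$ commutes with $\kappa(x,y)$. So we may assume that the curve is connected.

Suppose that $z$ is a crossing that cuts off a loop containing no other site. Then $\kappa(y,z)=\kappa(z,x)=0$. Deleting the loop and replacing $z$ by a marked point changes neither $O$ nor $\kappa(x,y)$. With respect to the basis $1,X$ of the state space of the loop, the entries of $S_z$ are the identity and $X_z$. Hence \eqref{eq:cocycle} follows from the case in which $z$ is a marked point. After all such reductions, four configurations remain.

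\emph{A circle with three marked points.} Here $[X,[X,[X,\nu]]]=0$ by \eqref{eq:A}.

\emph{A figure-eight curve with a marked point on each lobe.} In the one-circle resolution, the feet of the crossing separate the marked points, so $O=0$.

\emph{The shadow of the Hopf link, with crossings $x,y$ and a marked point $z$.} By antisymmetry, we may assume that $z$ lies on a path from $x$ to $y$. In both two-circle resolutions, list the circle through $z$ first, so that $\kappa(x,y)=\tau-1$. The number $o(x,y,z)$ is $-1$ in these resolutions and $-\frac12$ in the one-circle resolutions. Thus $[S_z,O]$ is $w_1$ in the former and $\frac12w$ in the latter. Starting from two circles, the first term of \eqref{eq:cocycle} is
\[
\Delta mw_1+w_1\Delta m-\Delta wm=(X_2-X_1)\tau,
\]
which cancels $[X_1,\tau-1]$. Starting from one circle, it is $Xw+wX-2mw_1\Delta=0$, and the other terms vanish.

\emph{The shadow of the trefoil.} Let $P$ be the resolution with two circles that each meet all three crossings. The first circle passes through $x,y,z$ in this cyclic order, and the second in the opposite order, so $O=\nu_1-\nu_2$ at $P$. Elsewhere $O=0$. Indeed, up to renaming, any other circle meeting all three crossings reads $xyzxzy$ or $xzyz$, and these cyclic words are equal to their reverses. The map $\kappa(x,y)$ is nonzero only between $P$ and the resolution obtained from it by changing $x$ and $y$. If we list the bigon $xy$ as the first circle of that resolution, then $\kappa(x,y)=\tau-1$ in both directions. Let $P'$ be the resolution opposite to $P$, whose circles are the three bigons.

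Starting from $P$, every term of \eqref{eq:cocycle} kills symmetric tensors, so it is enough to evaluate on $X\otimes1$. Let $E_{xy}$ be the generator at $P'$ with label $1$ on the bigon $xy$ and $X$ on the other two. The first term gives $E_{xy}+E_{yz}+E_{zx}$. The last gives $E_{xy}-E_{yz}-E_{zx}$, and the other two give its cyclic permutations. The total is zero.

Starting from $P'$, every term vanishes unless exactly one bigon is labeled $X$. Say it is $xy$. Then the first and last terms each give $X\otimes1-1\otimes X$, and the other two each give its negative.

Starting from any other resolution, every composite that occurs contains $m(\nu_1-\nu_2)\Delta$, $m(\tau-1)$ or $(\tau-1)\Delta$. All three are zero.
\end{proof}

Let $\theta_1,\ldots,\theta_N$ be exterior variables, with contractions $\iota_1,\ldots,\iota_N$. We realize the Khovanov complex as
\[
C=\bigoplus_\sigma\theta_1^{\sigma_1}\cdots\theta_N^{\sigma_N}\otimes A_\sigma,\qquad d=\sum_i\theta_iS_i,\qquad q=\sum_Zw_Z+\sum_i\sigma_i+N_+-2N_-,
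\]
where $N_\pm$ count the positive and negative crossings, and $\sigma_i$ is identified with the operator $\theta_i\iota_i$. From now on, brackets are graded commutators, for which $\theta_i$ and $\iota_i$ are odd and operators on $M$ are even. Define
\[
L=\sum_{i<j}\theta_i\theta_j\lambda(i,j).
\]
It commutes with $d$ by Lemma~\ref{lem:cocycle}. Since $\lambda(i,j)$ preserves $\sum_Zw_Z$, its bidegree is $(2,2)$.

To compute the commutator in Theorem~\ref{thm:commutator}, we treat $L$ as a first-order deformation of $d$ and slide a dot once around the knot. Adjoin one more exterior variable $\epsilon$, and set
\[
D=d+\epsilon L,\qquad \bX_p=X_p+\epsilon Y_p,\qquad Y_p=\sum_k\theta_k\lambda(k,p).
\]

\begin{lem}\label{lem:slide}
Suppose that the knot arrives at the crossing $i$ through the marked point $a$ and leaves through $b$. Let $\eta=1$ if these two half-edges are directed away from $i$, and $\eta=-1$ otherwise. Put
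\[
\bH=\iota_iS_i+\epsilon(G_1+G_0),\qquad G_1=\sum_{k\neq i}\theta_k\iota_i\lambda(k,i),\qquad G_0=-\eta(\sigma_i-\tfrac12).
\]
Then $[D,\bH]=\bX_a+\bX_b$. Furthermore, $\bH\bX_b-\bX_a\bH$ is $\epsilon$ times a map chain homotopic to
\[
\Omega=\tfrac{\eta}{2}(X_a+X_b)+3\eta(\sigma_i-\tfrac12)(X_a-X_b).
\]
\end{lem}
\begin{proof}
Write $S=S_i$. Call a resolution \emph{joined} if $a$ and $b$ lie on the same circle, and \emph{separated} otherwise. The saddle $S$ exchanges the two kinds. In a joined resolution, $X,\nu,w$ refer to the common circle, and $s=s(a,b)$. The points $a$ and $b$ are adjacent to the two feet of $i$, so for $k\neq i$ we have the first three rows of the following table. The last two rows are definitions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \text{joined} & \text{separated}\\ \hline
T(k,i) & \frac12(s(k,a)+s(k,b))\,\nu & s(k,a)\nu_a+s(k,b)\nu_b\\
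F_a:=s(i,a)w_a & \frac12(\eta-s)\,w & \eta w_a\\
F_b:=s(i,b)w_b & \frac12(\eta+s)\,w & \eta w_b\\
B_k & \frac12(s(k,b)-s(k,a))\,w & 0\\
B & \frac12 s\,w & \frac\eta2(w_a-w_b)
\end{array}
\]

By \eqref{eq:saddle}, we have $[D,\bH]=X_a+X_b+\epsilon([L,\iota_iS]-[d,G_1]-[d,G_0])$. The terms involving two crossings other than $i$ cancel by Lemma~\ref{lem:cocycle}, leaving
\[
[L,\iota_iS]-[d,G_1]=\sum_{k\neq i}\theta_k\bigl(S\lambda(k,i)+\lambda(k,i)S\bigr).
\]
Since $m(1-\tau)=0$ and $(1-\tau)\Delta=0$, the map $\kappa(k,i)$ contributes nothing. The coefficient of $\theta_k$ is therefore $[S_k,[S^2,T(k,i)]]$, which equals $\lambda(k,a)+\lambda(k,b)$ by the table and \eqref{eq:dot}. Next, $F_a+F_b$ is $\eta$ times the sum of $w_Z$ over the circles meeting $i$, and $S$ lowers this sum by one. Hence $\theta_i(\lambda(i,a)+\lambda(i,b))=-\eta\theta_iS=-[d,G_0]$. This proves the first assertion.

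For the second, \eqref{eq:saddle} shows that $\bH\bX_b-\bX_a\bH$ is $\epsilon$ times
\begin{equation}\label{eq:defect}
-\sum_{k\neq i}\theta_k\iota_iR_k-\sigma_i\lambda(i,a)S-(1-\sigma_i)S\lambda(i,b)+G_0(X_b-X_a),
\end{equation}
where $R_k=X_a\lambda(k,i)-\lambda(k,i)X_b+\lambda(k,a)S-S\lambda(k,b)$. Using \eqref{eq:saddle} and then the table, we find
\begin{align*}
R_k-X_a\kappa(k,i)+\kappa(k,i)X_b&=\bigl[S_k,\;[X_a,T(k,a)-T(k,i)]S-S[X_b,T(k,b)-T(k,i)]\bigr]\\
&=[S_k,\;B_kS+SB_k].
\end{align*}
We claim that $R_k=[S_k,\mu]$ for the operator $\mu=BS+SB$, which is independent of $k$. With $B'=B-B_k$, the claim reads
\begin{equation}\label{eq:claim}
[S_k,\;B'S+SB']=X_a\kappa(k,i)-\kappa(k,i)X_b.
\end{equation}
Fix the smoothings away from $i$ and $k$. If these crossings lie in different components of the resulting curve, both sides vanish. Otherwise $B'=\frac12o(k,a,b)w$ in the joined resolutions, and there are two cases.

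Suppose that each of $i$ and $k$ cuts off a loop, so that $\kappa(k,i)=0$. Exchanging $a$ and $b$ only changes the sign of $B'$, so assume that $b$ lies on the loop at $i$. Then $o(k,a,b)=-\eta$. By \eqref{eq:A}, the operator $B'S+SB'$ is $\frac\eta2m(1-2w_b)$ on separated resolutions and $-\frac\eta2(1+2w_b)\Delta$ on joined ones. Here $w_b$ acts on a circle that misses $k$, so this operator commutes with $S_k$.

Suppose instead that the curve is the shadow of the Hopf link. Then $o(k,a,b)=0$, and both sides of \eqref{eq:claim} vanish on joined resolutions by \eqref{eq:A}. Identify the two separated resolutions by matching their circles through $a$. The left side becomes $\frac\eta2[X_a+X_b,w_a-w_b]=\eta(X_a-X_b)$. So does the right side, because $\kappa(k,i)=\eta(1-\tau)$. This proves the claim.

Adding $[d,\iota_i\mu]$ to \eqref{eq:defect} now cancels the sum over $k$ and introduces $\sigma_iS\mu+(1-\sigma_i)\mu S$. By \eqref{eq:dot}, the result is
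\begin{align*}
S^2B+S(B+F_a)S-F_aS^2+\tfrac\eta2(X_a-X_b)&\qquad\text{if }\sigma_i=1,\\
BS^2+S(B-F_b)S+S^2F_b-\tfrac\eta2(X_a-X_b)&\qquad\text{if }\sigma_i=0.
\end{align*}
On a joined resolution, the second terms vanish, and both lines equal $\eta X$. On a separated resolution, the second terms are $\pm\frac\eta2\Delta wm=\pm\frac\eta2(X_aw_b+X_bw_a)$, and \eqref{eq:A} reduces the two lines to $\eta(2X_a-X_b)$ and $\eta(2X_b-X_a)$. In each case we obtain $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commutator}]
List the marked points $p_0,p_1,\ldots,p_{4N}=p_0$ in order along the knot, starting at the basepoint. Let $\bu_r=\pm\bX_{p_r}$ and $u_r=\pm X_{p_r}$, with the plus sign when direction and orientation agree at $p_r$. Thus $u_0=X$. For each $r\geq1$, we choose an odd operator $\xi_r$ with $[D,\xi_r]=\bu_r-\bu_{r-1}$.

If the step from $p_{r-1}$ to $p_r$ passes through a crossing, then $\bu_{r-1}=-\eta\bX_a$ and $\bu_r=\eta\bX_b$ in the notation of Lemma~\ref{lem:slide}. We take $\xi_r=\eta\bH$, so that $\bu_{r-1}\xi_r+\xi_r\bu_r=\bH\bX_b-\bX_a\bH$.

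Otherwise the step runs along an edge, directed from a marked point $p$ to a marked point $p'$. For either orientation, $\bu_r-\bu_{r-1}=\epsilon(Y_{p'}-Y_p)$. Let $\chi$ be $1$ on the resolutions in which the circle through this edge is cut on this edge, and $0$ on the others. If that circle meets $k$, then $s(k,p')-s(k,p)=-2\chi$. The part of $\chi w_p$ on which it misses $k$ commutes with $S_k$. So \eqref{eq:dot} gives $Y_{p'}-Y_p=2[d,\chi w_p]$, and we take $\xi_r=-2\epsilon\chi w_p$. In this case $\bu_{r-1}\xi_r+\xi_r\bu_r=0$, since $Xw+wX=0$.

Every circle is cut exactly once, and the two passages through a crossing have opposite values of $\eta$. Writing $\omega=N_+-N_-$, we conclude that
\[
\xi:=\sum_r\xi_r=-2\epsilon\Bigl(\sum_Zw_Z+\sum_i(\sigma_i-\tfrac12)\Bigr)=-\epsilon(2q-3\omega).
\]
Define $e$ and $e'$ by $e+\epsilon e'=\sum_{r<r'}\xi_r\xi_{r'}$. The sums in its commutator with $D$ telescope to give
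\begin{equation}\label{eq:telescope}
[d,e]+\epsilon\bigl([L,e]-[d,e']\bigr)=\sum_r(\bu_{r-1}\xi_r+\xi_r\bu_r)-(\bu_0\xi+\xi\bu_0).
\end{equation}
Setting $\epsilon=0$ shows that $e$ is a chain map. It is a signed sum of products of two operators $\iota_iS_i$, so it has bidegree $(-2,-4)$. The computation at $\epsilon=0$ uses only \eqref{eq:saddle} and the commutativity of saddles and dots, which also hold in Lee's theory. The same formula therefore defines a $\Q[X]$-linear chain map on $\mathcal C$.

It remains to evaluate the coefficient of $\epsilon$ in \eqref{eq:telescope}. Consider a passage from $a$ to $b$ through a crossing $i$ of sign $\pm$, and let the other passage run from $a'$ to $b'$. Checking the two smoothings shows that $(2\sigma_i-1)(X_a-X_b)=\pm(X_{a'}-X_{b'})$. Indexing the operators $u_r$ by their marked points, we get
\[
\Omega=\tfrac12(u_b-u_a)\pm\tfrac32(u_{a'}+u_{b'}).
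\]
Each $u_r$ is homotopic to $X$, so $\Omega$ is homotopic to $\pm3X$. There are two passages through each crossing. Hence $[L,e]$ is homotopic to
\[
6\omega X+X(2q-3\omega)+(2q-3\omega)X=2(Xq+qX)=4X(q-1).\qedhere
\]
\end{proof}

We turn to the consequences of this identity. In what follows, a \emph{module} is a finite-dimensional graded $\Q[e]$-module, where $e$ has degree $-4$, and $q$ is its grading operator. Every module is a direct sum of \emph{strings}, that is, of modules with a homogeneous basis $x,ex,\ldots,e^{\ell-1}x$. A string is \emph{centered} if the trace of $q$ on it is zero. Hard Lefschetz for $e$ would say that all strings are centered.

\begin{lem}\label{lem:strings}
Let $f\colon U\to V$ and $g\colon V\to U'$ be degree-preserving maps of modules. Suppose that a linear map $L\colon U\to U'$ satisfies $Le-eL=4gfq$. Then the number of strings of $V$ that are not centered is at most
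\[
\dim\ker f+\dim\coker f+\dim\ker g+\dim\coker g.
\]
\end{lem}
\begin{proof}
The multiplicity in a module of the string with length $\ell$ and top degree $j$ is the dimension of the degree $j$ part of $\ker e^\ell/(\ker e^{\ell-1}+e\ker e^{\ell+1})$. Let $\Phi$ be the additive functor obtained by summing these spaces over the pairs $(\ell,j)$ whose string is not centered. We need to bound $\dim\Phi(V)$.

First, $\Phi(gf)=0$. Otherwise there is a string $B$ that is not centered, with module maps $B\to U$ and $U'\to B$ whose composite with $gf$ is the identity of $B$. Composing the hypothesis with these maps expresses $4q$ as a commutator of endomorphisms of $B$. Then $q$ has trace zero on $B$, a contradiction.

Next, consider a submodule of codimension one in a module $W$. It is the kernel of a homogeneous functional that vanishes on $eW$. Among the strings of $W$ whose top vector is not killed by the functional, let $B$ be a shortest one. Subtracting multiples of its top vector from the others gives a decomposition $W=B\oplus W'$ in which the submodule is $eB\oplus W'$. Thus $\Phi$ sends the inclusion to a map whose kernel and cokernel each have dimension at most one. The dual decomposition shows the same for a surjection with one-dimensional kernel.

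The map $f$ is a composite of $\dim\ker f+\dim\coker f$ maps of these two kinds and an isomorphism, and similarly for $g$. The lemma follows, since $\Phi(gf)=0$ implies $\dim\Phi(V)\leq\dim\coker\Phi(f)+\dim\ker\Phi(g)$.
\end{proof}

\begin{prop}\label{prop:rational}
Let $v$ be the dimension of the part of $\rKh(K;\Q)$ in quantum degrees congruent to $2$ modulo $4$. Then $\rank\rKh(K)\leq1+n(n+4)v$, where $n=n(K)$.
\end{prop}
\begin{proof}
The space $V=\rKh(K;\Q)$ is the homology of $\mathcal C/X\mathcal C$ with its quantum grading lowered by one. It is a module, and it splits as $V_0\oplus V_2$ according to the quantum degree modulo $4$. There is an $e$-linear long exact sequence
\[
\cdots\longrightarrow V^{j+2}\overset{g}{\longrightarrow}\Kh^{j+1}(K;\Q)\overset{f}{\longrightarrow}V^j\overset{\delta}{\longrightarrow}V^{j+2}\longrightarrow\cdots
\]
in which superscripts are quantum degrees and $gf=X$. Let $U$ and $U'$ be the parts of $\Kh(K;\Q)$ in degrees congruent to $1$ and $-1$ modulo $4$. Regrade them so that $f\colon U\to V_0$ and $g\colon V_0\to U'$ preserve degree.

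The kernel and cokernel of $f$ are the cokernel and image of $\delta\colon V_0\to V_2$, so their dimensions sum to $v$. Those of $g$ are the image and kernel of $\delta\colon V_2\to V_0$, so their dimensions also sum to $v$. By Theorem~\ref{thm:commutator} and Lemma~\ref{lem:strings}, \emph{all but at most $2v$ strings of $V_0$ are centered.}

By \cite{Lee,Ras}, the complex $\mathcal C$ is homotopy equivalent to the sum of one copy of $\Q[X]$ and of two-step complexes $x_i\mapsto X^{a_i}y_i$ with $a_i\geq1$, for $1\leq i\leq k$. Thus $\dim V=1+2k$. The generator of the first summand has degree $s(K)$ in $V$, where $s(K)$ is Rasmussen's invariant. Passing to the mirror if necessary, we assume that $s(K)\geq0$. Let $P\subseteq V$ be the image of the homology of $\mathcal C$, which is spanned by that generator and the $y_i$. It is a submodule because $e$ is defined on $\mathcal C$. The degree of $y_i$ exceeds that of $x_i$ by $2a_i$, so
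\[
\dim V-1\leq s(K)+2\sum_ia_i=\tr(q|_P)-\tr(q|_{V/P}).
\]
Filter $V$ so that the successive quotients are its strings $B$. The induced quotients of $P$ are submodules $P_B\subseteq B$, each spanned by the lowest few basis vectors of $B$. The difference $\tr(q|_{P_B})-\tr(q|_{B/P_B})$ is a convex function of $\dim P_B$, so it is largest when $P_B$ is $0$ or $B$. Therefore
\begin{equation}\label{eq:traces}
\dim V-1\leq\sum_B\bigl|\tr(q|_B)\bigr|.
\end{equation}

The degrees of $V$ lie in an interval of length $2n$ by the universal coefficient theorem. If $n=0$, then $k=0$ and we are done, so assume $n\geq1$. If $V_0$ has no centered string, then $\dim V\leq v+2v(n/2+1)\leq n(n+4)v$. If it has one, then all degrees lie in $[-2n,2n]$. In that case, the strings of $V_2$ contribute at most $2nv$ to \eqref{eq:traces}. A string of $V_0$ contributes at most the sum of the multiples of $4$ in $[0,2n]$, which is at most $n(n+2)/2$, and a centered string contributes nothing. The total is at most $2nv+n(n+2)v=n(n+4)v$.
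\end{proof}

To bound $v$, we use the following result of Cheng. Let $R=\F_2[h]/h^2$, where $h$ has bidegree $(0,-2)$, and let $W$ be the homology of the reduced Bar-Natan complex of $K$ over $R$. Split $W=W_0\oplus W_2$ according to the quantum degree modulo $4$, and let $\pi$ be the projection onto $W_2$. By \cite[Proposition 2.3]{ChengB}, there are an $R$-linear differential $\partial$ on $W$ of bidegree $(3,6)$ and an $R$-linear automorphism $\mathcal E$ of $W$ such that
\begin{equation}\label{eq:cheng}
\mathcal E^{-1}\partial\mathcal E=\partial+h\pi.
\end{equation}
As observed there, squaring this equation gives $h\partial=\partial h=0$.

\begin{lem}\label{lem:mod2}
The part of $\rKh(K;\F_2)$ in quantum degrees congruent to $2$ modulo $4$ has dimension at most $\frac12(n+6)\,t_2(K)$, where $n=n(K)$.
\end{lem}
\begin{proof}
Up to homotopy, the reduced Bar-Natan complex over $R$ is a sum of copies of $R$ and of $\rho$ copies of $h\colon R\to R$. Here $\rho$ is the rank of the first Bar-Natan differential on $\rKh(K;\F_2)$. Under the splitting of $\Kh(K;\F_2)$ into two copies of $\rKh(K;\F_2)$, this differential is a matrix entry of the Bockstein homomorphism \cite[Proof of Lemma 2.1]{ChengB}. The Bockstein has rank $t_2(K)$, so $\rho\leq t_2(K)$. The decomposition also shows that $\ker h/\im h$, computed on $W$, has dimension $2\rho$, and that the dimension we wish to bound is $\rho+\rank(h|_{W_2})$.

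Both $\partial$ and $h$ exchange $W_0$ and $W_2$, so taking ranks in \eqref{eq:cheng} gives
\begin{equation}\label{eq:ranks}
\rank\bigl(\partial|_{W_2}\bigr)=\rank\bigl((\partial+h)|_{W_2}\bigr).
\end{equation}
The bigraded pieces of the maps $\partial,h\colon W_2\to W_0$ form disjoint zigzags
\[
\cdots\overset{h}{\longleftarrow}W^{i,j}\overset{\partial}{\longrightarrow}W^{i+3,j+6}\overset{h}{\longleftarrow}W^{i+3,j+8}\overset{\partial}{\longrightarrow}\cdots.
\]
By the classification of representations of quivers of type $A$ \cite{Gabriel}, we may choose homogeneous bases in which these two maps form a disjoint union of paths, with edges labeled alternately by $\partial$ and $h$. On a path with $k$ edges, $\partial+h$ has rank $\lceil k/2\rceil$. The rank of $\partial$ is the same unless the first and last edges are both labeled $h$, in which case it is smaller. By \eqref{eq:ranks}, every path with an edge therefore has an endpoint whose edge is labeled $\partial$. Choose one such endpoint on each of these paths.

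The chosen vectors in $W_2$ are killed by $h$. They are independent modulo $\im h$, because $\partial$ kills $\im h$ and sends them to distinct basis vectors. The chosen vectors in $W_0$ are killed by $h$ because $h\partial=0$. They are independent modulo $hW_2$, which is spanned by other basis vectors. So there are at most $2\rho$ paths with an edge.

The sources of the $h$-edges of a path lie in quantum degrees where $\rKh(K;\F_2)$ is nonzero, and consecutive ones are $8$ apart. A path thus has at most $n/4+1$ such edges. Hence
\[
\rho+\rank(h|_{W_2})\leq\rho+2\rho(n/4+1)\leq\tfrac12(n+6)\,t_2(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each quantum degree, the dimension of $\rKh(K;\Q)$ is at most that of $\rKh(K;\F_2)$. By Lemma~\ref{lem:mod2}, the number $v$ in Proposition~\ref{prop:rational} is at most $\frac12(n+6)\,t_2(K)$. That proposition then gives
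\[
\rank\rKh(K)\leq1+n(n+4)v\leq1+\tfrac12\,n(n+4)(n+6)\cdot t_2(K).\qedhere
\]
\end{proof}

\end{document}
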